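\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fref}{\phi^{(\mathrm{ref})}}
\newcommand{\pref}{p^{(\mathrm{ref})}}
\newcommand{\qref}{q^{(\mathrm{ref})}}
\newcommand{\rmic}{\rho^{(\mathrm{micro})}}
\newcommand{\rmac}{\rho^{(\mathrm{macro})}}

\begin{document}

\title{A Short Derivation of the Effective Dynamics\\
of a Tracer Particle in an Ideal Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deckert, Fr\"ohlich, Pickl and Pizzo proved that a heavy quantum particle in a
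dense ideal Bose gas follows Newton's equation, coupled to a classical wave
equation for the excitations of the gas, with errors that are uniform in the
volume. We give a short proof of their theorem. It consists of one law of large
numbers and one linear Gr\"onwall inequality, and it needs neither an
intermediate dynamics nor a continuity argument. The rates are the same. The
excitations are now approximated in trace norm and the trajectory in mean square,
and no smallness assumption is required.
\end{abstract}

\section{Introduction}

Consider $N$ bosons at positions $y_1,\dots,y_N\in\R^3$ and one heavy particle,
the \emph{tracer}, at position $x\in\R^3$. Their state
$\Psi_t\in\mathcal H:=L^2(\R^{3(N+1)})$ obeys the \emph{microscopic dynamics}
\begin{equation}\label{eq:micro}
i\partial_t\Psi_t=H\Psi_t,\qquad
H:=-\frac{\Delta_x}{2\rho}+\rho V(x)
+\sum_{k=1}^N\bigl(-\Delta_{y_k}+W(x-y_k)\bigr).
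\end{equation}
The gas initially fills a region $\Lambda$ of volume $|\Lambda|$, and
$\rho:=N/|\Lambda|$ is its density. Thus the mass of the tracer is comparable to
the number of bosons within the range of $W$.

Without the tracer, the gas would be described by a solution $\fref_t$ of the free
Schr\"odinger equation, with amplitude of order one throughout $\Lambda$. The
tracer adds a disturbance $\epsilon_t$ to this wave. For large $\rho$ and
$|\Lambda|$, the disturbance and the position $X_t$ of the tracer should obey the
\emph{macroscopic dynamics}
\begin{align}
i\partial_t\epsilon_t&=\bigl(-\Delta+W(X_t-\cdot)\bigr)\epsilon_t
+W(X_t-\cdot)\fref_t,\label{eq:macro-gas}\\
\ddot X_t&=-\nabla V(X_t)-\nabla W*|\epsilon_t|^2(X_t)
-2\Re\,\nabla W*\bigl(\overline{\fref_t}\epsilon_t\bigr)(X_t).
\label{eq:macro-tracer}
\end{align}
Deckert, Fr\"ohlich, Pickl and Pizzo \cite{DFPP} proved this, with no restriction
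on the relative size of $\rho$ and $|\Lambda|$. The uniformity in the volume is
the delicate point. The force per unit mass that the gas exerts on the tracer is
an operator whose norm is of order $|\Lambda|$, and $\epsilon_t$ is smaller than
$\fref_t$ in $L^2$ by a factor $|\Lambda|^{-1/2}$.

The proof in \cite{DFPP} builds on Pickl's method of counting the particles
outside the condensate \cite{Pickl}, and has two stages. First, the gas is
compared with an intermediate dynamics driven by the quantum mean position. This
requires a term-by-term expansion of the time derivatives of variances and
counting functionals. Second, the intermediate dynamics is compared with
\eqref{eq:macro-gas}--\eqref{eq:macro-tracer} through a nonlinear differential
inequality and a continuity argument. A further expansion then yields the
statement on density matrices.

Later, Chen and Soffer \cite{CS} and C\'ardenas \cite{Cardenas} treated
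interacting gases on Fock space, with tracer mass $N$ and a condensate that does
not spread as $N\to\infty$. Jougla and Leopold \cite{JL} adapted the techniques of
\cite{DFPP,Cardenas} to the classical limit of the Pauli--Fierz model. In
\cite{LP,LPS} the tracer has fixed mass and remains a quantum particle. None of
these results contains the theorem of \cite{DFPP}, and we know of no other proof
of it.

Our proof has three ingredients. First, $\fref_t+\epsilon_t$ solves a linear
Schr\"odinger equation exactly, so we can measure all deviations directly from the
macroscopic solution. Second, we estimate norms $\|O_t\Psi_t\|$ rather than
expectation values. By Duhamel's formula, each norm is controlled by a single
commutator, and a single operator bound handles both counting functionals. Third,
we isolate a law of large numbers that is uniform in the volume
(Lemma~\ref{lem:lln}). Applied to $\nabla W$, it controls the force. Applied to a
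test operator, it controls the density matrix.

Several of the tools are borrowed. The counting projections are from
\cite{Pickl}. Their weights $|\Lambda|$ and $|\Lambda|^2$, the splitting of a
squared sum into diagonal and cross terms, and the elementary bounds reproved in
the appendix are from \cite{DFPP}. Measuring deviations from the classical
solution goes back to Hepp \cite{Hepp}, and is done for tracer particles in
\cite{Cardenas,JL}. Lemma~\ref{lem:lln} is a fixed-$N$ counterpart of the usual
bounds on creation and annihilation operators; see, e.g., \cite{RS}. Our
contribution is the short route from these tools to the theorem.

\section{Notation}

\begin{enumerate}
\item We write $p:=-i\nabla_x$ and
$\langle O\rangle_t:=\langle\Psi_t,O\Psi_t\rangle$.
\item The symbol $\|\cdot\|$ stands for the norm of $\mathcal H$ and for operator
norms, and $\|\cdot\|_r$ for the norm of $L^r(\R^3)$. If $O=(O^1,O^2,O^3)$, then
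$\|O\Psi\|^2:=\sum_j\|O^j\Psi\|^2$. A hat denotes the Fourier transform.
\item If $A=A(x)$ is a bounded operator on $L^2(\R^3)$, possibly depending
(measurably) on $x$, then $A_k$ is the operator on $\mathcal H$ that acts as
$A(x)$ in the variable $y_k$. Note that $A_j$ and $B_k$ commute for $j\ne k$.
\item We put $\pref_t:=|\Lambda|^{-1}|\fref_t\rangle\langle\fref_t|$ and
$\qref_t:=1-\pref_t$. These are orthogonal projections, by
Definition~\ref{def:data} below.
\item $B_z$ is the ball with center $z$ and a fixed radius, so large that $B_0$
contains the support of $W$.
\item Constants $C$ depend only on $V$, $W$ and the constant $C_0$ of
Definition~\ref{def:data}. They never depend on $t$, $\rho$ or $|\Lambda|$.
\end{enumerate}

\section{Main Result}

Let $V,W\in\mathcal C_c^\infty(\R^3,\R)$, $\rho>1$ and $|\Lambda|\ge1$. In
particular $N\ge2$.

\begin{defn}\label{def:data}
The initial data are as follows.
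\begin{enumerate}[label=(\roman*)]
\item $\phi^{(0)}\in\mathcal C_c^\infty(\R^3)$ is supported in $\Lambda$ and
satisfies
\begin{equation}\label{eq:flat}
\|\phi^{(0)}\|_2=1,\qquad
\bigl\|\widehat{\phi^{(0)}}\bigr\|_1\le C_0|\Lambda|^{-1/2},\qquad
\bigl\|\widehat{\nabla\phi^{(0)}}\bigr\|_1\le C_0|\Lambda|^{-5/6}.
\end{equation}
The reference state is $\fref_t:=|\Lambda|^{1/2}e^{it\Delta}\phi^{(0)}$.
\item $\Psi_0\in\mathcal H$ is a unit vector, symmetric in $y_1,\dots,y_N$, with
$\|x\Psi_0\|+\|p\Psi_0\|<\infty$.
\item $\epsilon_0=0$, $X_0=\langle x\rangle_0$ and
$\dot X_0=\langle p/\rho\rangle_0$.
\end{enumerate}
With $Q^{(0)}:=1-|\phi^{(0)}\rangle\langle\phi^{(0)}|$, the initial error is
\begin{equation}\label{eq:alpha}
\alpha_0:=\Bigl(\bigl\langle|x-X_0|^2\bigr\rangle_0^2
+\bigl\langle|p/\rho-\dot X_0|^2\bigr\rangle_0^2
+|\Lambda|^2\bigl\langle Q^{(0)}_1\bigr\rangle_0^2
+|\Lambda|^4\bigl\langle Q^{(0)}_1Q^{(0)}_2\bigr\rangle_0^2\Bigr)^{1/2}.
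\end{equation}
We speak of \emph{localized product data} if, for some $\delta>0$,
\begin{equation}\label{eq:product}
\Psi_0=\chi^{(0)}(x)\prod_{k=1}^N\phi^{(0)}(y_k),\qquad
\bigl\langle|x-X_0|^2+|p/\rho-\dot X_0|^2\bigr\rangle_0\le C_0\rho^{-\delta}.
\end{equation}
\end{defn}

We set $\Psi_t:=e^{-itH}\Psi_0$, which is again symmetric in $y_1,\dots,y_N$. As
in \cite{DFPP}, $(\epsilon_t,X_t)$ denotes the global solution of
\eqref{eq:macro-gas}--\eqref{eq:macro-tracer}, whose existence and uniqueness are
standard. It satisfies
$\epsilon\in\mathcal C^1(\R,L^2)\cap\mathcal C(\R,H^2)$ and $X\in\mathcal C^2$.

\begin{thm}\label{thm:main}
Define the density matrices of the excitations by
\[
\rmic_t:=|\Lambda|\,\qref_t\bigl(\tr_{x,y_2,\dots,y_N}
|\Psi_t\rangle\langle\Psi_t|\bigr)\qref_t,\qquad
\rmac_t:=|\epsilon_t\rangle\langle\epsilon_t|.
\]
There is a constant $C$ such that, for all $t\in\R$, $\rho>1$ and $|\Lambda|\ge1$,
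\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\tr\bigl|\rmic_t-\rmac_t\bigr|
\le Ce^{C|t|^3}\bigl(\alpha_0^{1/2}+\rho^{-1/2}+|\Lambda|^{-1/3}\bigr)$,
\item $\displaystyle\|(x-X_t)\Psi_t\|+\|(p/\rho-\dot X_t)\Psi_t\|
\le Ce^{C|t|^3}\bigl(\alpha_0^{1/2}+\rho^{-1/2}+|\Lambda|^{-1/3}\bigr)$.
\end{enumerate}
For localized product data, the right-hand sides may be replaced by
\[
Ce^{C|t|^3}\bigl(\rho^{-\frac12\min\{1,\delta\}}+|\Lambda|^{-1/3}\bigr).
\]
\end{thm}

\begin{rem}
The main theorem of \cite{DFPP} gives these rates, with the same $\alpha_0$ and
for sufficiently large $\rho$ and $|\Lambda|$, for
\[
\bigl\|\rmic_t-\rmac_t\bigr\|\qquad\text{and}\qquad
|X_t-\langle x\rangle_t|+|\dot X_t-\langle p/\rho\rangle_t|.
\]
These quantities are dominated by the left-hand sides of (i) and (ii). Hence
Theorem~\ref{thm:main} contains that result, including its extension to
non-product data. The extension to several tracers is covered by
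Remark~\ref{rem:many}.
\end{rem}

\section{Proof of Main Theorem}

Put $\phi_t:=\fref_t+\epsilon_t$. The macroscopic equations then read
\begin{align}
i\partial_t\phi_t&=h_t\phi_t,
&h_t&:=-\Delta+W(X_t-\cdot),\label{eq:phi}\\
\ddot X_t&=-\nabla V(X_t)-F_t(X_t)+\nabla W*|\fref_t|^2(X_t),
&F_t&:=\nabla W*|\phi_t|^2.\label{eq:newton}
\end{align}
Since $h_t$ is self-adjoint, $\|\phi_t\|_2^2=|\Lambda|$ for all $t$. The mass of
$\phi_t$ in a fixed ball, on the other hand, does not grow with the volume.
Indeed, Lemma~\ref{lem:prop} gives
\begin{equation}\label{eq:local}
\sup_{z\in\R^3}\|\phi_t\|_{L^2(B_z)}\le C(1+|t|).
\end{equation}
This is what makes all estimates uniform in $|\Lambda|$.

\begin{defn}
Let $P:=|\Lambda|^{-1}|\phi_t\rangle\langle\phi_t|$ and $Q:=1-P$, suppressing
their dependence on $t$. We set $\gamma_t:=a_t+b_t+c_t+d_t$, where
\begin{align*}
a_t&:=\|(x-X_t)\Psi_t\|, & b_t&:=\|(p/\rho-\dot X_t)\Psi_t\|,\\
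c_t&:=|\Lambda|^{1/2}\|Q_1\Psi_t\|, & d_t&:=|\Lambda|\,\|Q_1Q_2\Psi_t\|.
\end{align*}
\end{defn}

The first lemma involves no dynamics. It is a law of large numbers for sums over
the gas particles, normalized by $\rho$ rather than by $N$.

\begin{lem}\label{lem:lln}
Fix $t$. Let $A=A(x)$ be self-adjoint on $L^2(\R^3)$, with $\|A(x)\|\le m$ and
$\|A(x)\phi_t\|_2\le m$ for all $x$. Then
\[
\Bigl\|\Bigl(\frac1\rho\sum_{k=1}^NA_k
-\langle\phi_t,A(x)\phi_t\rangle\Bigr)\Psi_t\Bigr\|
\le4m\bigl(c_t+d_t+\rho^{-1/2}\bigr).
\]
\end{lem}

The second lemma says that $\gamma_t$ stays small.

\begin{lem}\label{lem:gamma}
For all $t\in\R$,
\[
\gamma_t\le Ce^{C|t|^3}\bigl(\gamma_0+\rho^{-1/2}+|\Lambda|^{-1/3}\bigr).
\]
\end{lem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By \eqref{eq:alpha} we have $\alpha_0^2=a_0^4+b_0^4+c_0^4+d_0^4$, so
$\gamma_0\le4\alpha_0^{1/2}$. Claim (ii) is therefore contained in
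Lemma~\ref{lem:gamma}.

For claim (i), let $J$ be self-adjoint on $L^2(\R^3)$ with $\|J\|\le1$, and put
$A:=\qref_tJ\qref_t$. By symmetry and $N=\rho|\Lambda|$,
\[
\tr\bigl(J\rmic_t\bigr)=\Bigl\langle\frac1\rho\sum_{k=1}^NA_k\Bigr\rangle_t .
\]
Since $\qref_t\phi_t=\qref_t\epsilon_t$, we have
\[
\|A\phi_t\|_2\le\|\epsilon_t\|_2,\qquad
\bigl|\langle\phi_t,A\phi_t\rangle-\langle\epsilon_t,J\epsilon_t\rangle\bigr|
\le2\|\epsilon_t\|_2\,\|\pref_t\epsilon_t\|_2 .
\]
Lemma~\ref{lem:lln} with $m=1+\|\epsilon_t\|_2$ and Lemma~\ref{lem:prop} now give
\[
\bigl|\tr J\bigl(\rmic_t-\rmac_t\bigr)\bigr|
\le C(1+|t|)^3\bigl(\gamma_t+\rho^{-1/2}+|\Lambda|^{-1/2}\bigr).
\]
The supremum of the left-hand side over $J$ is the trace norm, so (i) follows
from Lemma~\ref{lem:gamma}.

Finally, \eqref{eq:product} implies $c_0=d_0=0$ and
$\alpha_0\le a_0^2+b_0^2\le C_0\rho^{-\delta}$. This proves the last claim.
\end{proof}

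It remains to prove the two lemmas.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:lln}}]
We drop the index $t$. Let $\bar A:=|\Lambda|^{-1}\langle\phi,A\phi\rangle$, a
real function of $x$. The operator to be estimated is
$\rho^{-1}\sum_k(A-\bar A)_k$. Because $P(A-\bar A)P=0$,
\[
A-\bar A=T+T^*+S,\qquad T:=QAP,\qquad S:=Q(A-\bar A)Q,
\]
and the hypotheses give $\|T\|\le m|\Lambda|^{-1/2}$ and $\|S\|\le2m$ for every
$x$. For each $R\in\{T,T^*,S\}$, expanding the square and using the symmetry of
$\Psi$ yields
\begin{equation}\label{eq:square}
\Bigl\|\frac1\rho\sum_{k=1}^NR_k\Psi\Bigr\|^2
\le\frac{|\Lambda|}{\rho}\|R_1\Psi\|^2
+|\Lambda|^2\bigl|\langle R_1\Psi,R_2\Psi\rangle\bigr|.
\end{equation}

\medskip\noindent\textsc{Terms $T$ and $T^*$:}
We have $\langle T_1\Psi,T_2\Psi\rangle=\langle T_2^*\Psi,T_1^*\Psi\rangle$. So in
both cases the scalar product in \eqref{eq:square} is at most
\[
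\|T_1^*\Psi\|^2=\|T_1^*Q_1\Psi\|^2\le m^2c^2|\Lambda|^{-2}
\]
in absolute value. Hence \eqref{eq:square} is at most $m^2(\rho^{-1}+c^2)$.

\medskip\noindent\textsc{Term $S$:}
Since $S=QSQ$, we have $S_1\Psi=S_1Q_1\Psi$ and
\[
\langle S_1\Psi,S_2\Psi\rangle=\langle S_1Q_1Q_2\Psi,S_2Q_1Q_2\Psi\rangle .
\]
Hence \eqref{eq:square} is at most $4m^2(\rho^{-1}c^2+d^2)$.

\medskip
Take square roots, add the three bounds and use $\rho>1$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:gamma}}]
We treat $t\ge0$; for $t<0$ one integrates over $[t,0]$ instead. Suppose first
that $\Psi_0$ is a Schwartz function. As the potential in \eqref{eq:micro} is
smooth and bounded with all its derivatives, $t\mapsto\Psi_t$ is then a continuous
curve in Schwartz space \cite{Hunziker}. This and the regularity of $\phi_t$
justify the differentiations below.

Let $O_t$ be any of the operators $x-X_t$, $p/\rho-\dot X_t$, $Q_1$, $Q_1Q_2$, and
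write $DO_t:=\partial_tO_t+i[H,O_t]$. Then
$(\partial_t+iH)(O_t\Psi_t)=(DO_t)\Psi_t$, and Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\|O_t\Psi_t\|\le\|O_0\Psi_0\|+\int_0^t\|(DO_s)\Psi_s\|\,ds .
\end{equation}
We bound the integrand in the four cases.

\medskip\noindent\textsc{Term $a_t$:}
Since $D(x-X_t)=p/\rho-\dot X_t$, the integrand is
\begin{equation}\label{eq:a}
\|D(x-X_t)\Psi_t\|=b_t .
\end{equation}

\medskip\noindent\textsc{Term $b_t$:}
By \eqref{eq:micro} and \eqref{eq:newton},
\begin{align*}
D(p/\rho-\dot X_t)={}&\Bigl[(\nabla V+F_t)(X_t)-(\nabla V+F_t)(x)\Bigr]\\
&+\Bigl[F_t(x)-\frac1\rho\sum_{k=1}^N\nabla W(x-y_k)\Bigr]
-W*\nabla|\fref_t|^2(X_t).
\end{align*}
By \eqref{eq:local}, $\|\partial_i\partial_jW*|\phi_t|^2\|_\infty\le C(1+t)^2$, so
the first bracket is at most $C(1+t)^2|x-X_t|$ in absolute value. To the $j$-th
component of the second bracket we apply Lemma~\ref{lem:lln} with
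$A(x)=\partial_jW(x-\cdot)$; by \eqref{eq:local} we may take $m=C(1+t)$. The last
term is at most
$2\|W\|_1\|\fref_t\|_\infty\|\nabla\fref_t\|_\infty\le C|\Lambda|^{-1/3}$, by
Lemma~\ref{lem:prop}. Together,
\begin{equation}\label{eq:b}
\|D(p/\rho-\dot X_t)\Psi_t\|
\le C(1+t)^2\bigl(a_t+c_t+d_t+\rho^{-1/2}+|\Lambda|^{-1/3}\bigr).
\end{equation}

\medskip\noindent\textsc{Terms $c_t$ and $d_t$:}
By \eqref{eq:phi}, $\partial_tQ=-i[h_t,Q]$. The kinetic energies therefore cancel
in $DQ_k$, leaving
\[
DQ_k=i[w,Q]_k,\qquad w:=W(x-\cdot)-W(X_t-\cdot).
\]
For fixed $x$, the function $w$ is supported in $B_x\cup B_{X_t}$ and bounded by
$C\min\{1,|x-X_t|\}$. Hence, by \eqref{eq:local},
\begin{equation}\label{eq:comm}
|\Lambda|^{1/2}\|[w,Q]\|\le2|\Lambda|^{1/2}\|wP\|=2\|w\phi_t\|_2
\le C(1+t)\min\{1,|x-X_t|\}.
\end{equation}
Bounding the minimum by $|x-X_t|$, we obtain
\begin{equation}\label{eq:c}
|\Lambda|^{1/2}\|(DQ_1)\Psi_t\|\le C(1+t)\,a_t .
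\end{equation}
Bounding it by $1$, and using $D(Q_1Q_2)=(DQ_1)Q_2+(DQ_2)Q_1$, we obtain
\begin{equation}\label{eq:d}
|\Lambda|\,\|D(Q_1Q_2)\Psi_t\|\le C(1+t)\,c_t .
\end{equation}

\medskip
Insert \eqref{eq:a}, \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:d} into
\eqref{eq:duhamel} and add. With $\kappa:=\rho^{-1/2}+|\Lambda|^{-1/3}$,
\[
\gamma_t+\kappa\le\gamma_0+\kappa+C\int_0^t(1+s)^2(\gamma_s+\kappa)\,ds,
\]
and Gr\"onwall's lemma gives the claim.

We have not used the particular values of $X_0$ and $\dot X_0$. For general
$\Psi_0$ we may therefore keep $(\epsilon_t,X_t)$ fixed and approximate $\Psi_0$
by normalized symmetric Schwartz functions in the norm
$\|\Psi\|+\|x\Psi\|+\|p\Psi\|$. Then $\gamma_0$ converges, and $\Psi_t$ converges
in $\mathcal H$. By Fatou's lemma in position and momentum space, $\gamma_t$ is a
lower semicontinuous function of $\Psi_t$, so the bound passes to the limit.
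\end{proof}

\begin{rem}\label{rem:many}
The same proof applies to $M$ tracers with a pair potential
$I\in\mathcal C_c^\infty(\R^3,\R)$. Take $x=(x_1,\dots,x_M)\in\R^{3M}$, and
replace $V(x)$ and $W(x-y)$ in both dynamics by
\[
U(x):=\sum_jV(x_j)+\sum_{i<j}I(x_i-x_j),\qquad
\mathcal W(x,y):=\sum_jW(x_j-y).
\]
Then $\nabla U$ is Lipschitz. The function $\mathcal W(x,\cdot)$ and its
$x$-derivatives are bounded and supported in $B_{x_1}\cup\dots\cup B_{x_M}$, so
\eqref{eq:local} applies as before. The last term in \eqref{eq:newton} has the
components $\nabla W*|\fref_t|^2(X_{j,t})$, which are again
$O(|\Lambda|^{-1/3})$. Apart from smoothness, nothing else about the potentials
enters the proof. Thus Theorem~\ref{thm:main} holds, with $C$ depending also on
$M$ and $I$.
\end{rem}

\appendix

\section{Propagation Estimates}

\begin{lem}\label{lem:prop}
For all $t\in\R$ and $z\in\R^3$:
\begin{enumerate}[label=(\roman*)]
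\item $\|\fref_t\|_\infty\le C$ and $\|\nabla\fref_t\|_\infty\le C|\Lambda|^{-1/3}$.
\item $\|\epsilon_t\|_2\le C|t|$ and $\|\phi_t\|_{L^2(B_z)}\le C(1+|t|)$.
\item $\|\pref_t\epsilon_t\|_2\le C(1+|t|)^2|\Lambda|^{-1/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The free evolution preserves the modulus of the Fourier transform. The claim
thus follows from \eqref{eq:flat} and $\|f\|_\infty\le C\|\widehat f\|_1$.

(ii) In \eqref{eq:macro-gas} the operator $h_t$ is self-adjoint, $\epsilon_0=0$,
and the source term has $L^2$-norm at most $\|W\|_2\|\fref_t\|_\infty\le C$. Hence
$\|\epsilon_t\|_2\le C|t|$. Moreover,
$\|\phi_t\|_{L^2(B_z)}\le|B_z|^{1/2}\|\fref_t\|_\infty+\|\epsilon_t\|_2$.

(iii) Equation \eqref{eq:macro-gas} can be written as
$i\partial_t\epsilon_t=-\Delta\epsilon_t+W(X_t-\cdot)\phi_t$. Therefore
\[
\Bigl|\frac{d}{dt}\langle\fref_t,\epsilon_t\rangle\Bigr|
=\bigl|\langle\fref_t,W(X_t-\cdot)\phi_t\rangle\bigr|
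\le\|\fref_t\|_\infty\|W\|_2\|\phi_t\|_{L^2(B_{X_t})}\le C(1+|t|).
\]
Integrate, and note that
$\|\pref_t\epsilon_t\|_2=|\Lambda|^{-1/2}|\langle\fref_t,\epsilon_t\rangle|$.
\end{proof}

\begin{thebibliography}{DFPP14}

\bibitem[C\'ar22]{Cardenas}
E.~C\'ardenas.
Tracer particles coupled to an interacting boson gas.
\emph{J. Funct. Anal.}, article 109403, 2022. arXiv:2107.05195.

\bibitem[CS19]{CS}
T.~Chen and A.~Soffer.
Mean field dynamics of a quantum tracer particle interacting with a boson gas.
\emph{J. Funct. Anal.}, 276:971--1006, 2019. arXiv:1801.06850.

\bibitem[DFPP14]{DFPP}
D.-A.~Deckert, J.~Fr\"ohlich, P.~Pickl, and A.~Pizzo.
Effective dynamics of a tracer particle interacting with an ideal Bose gas.
\emph{Commun. Math. Phys.}, 328:597--624, 2014. arXiv:1210.0253.

\bibitem[Hep74]{Hepp}
K.~Hepp.
The classical limit for quantum mechanical correlation functions.
\emph{Commun. Math. Phys.}, 35:265--277, 1974.

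\bibitem[Hun66]{Hunziker}
W.~Hunziker.
On the space-time behavior of Schr\"odinger wavefunctions.
\emph{J. Math. Phys.}, 7:300--304, 1966.

\bibitem[JL26]{JL}
L.~Jougla and N.~Leopold.
Classical limit of the Pauli--Fierz dynamics.
arXiv:2605.00228, 2026.

\bibitem[LP22]{LP}
J.~Lampart and P.~Pickl.
Dynamics of a tracer particle interacting with excitations of a Bose--Einstein
condensate.
\emph{Ann. Henri Poincar\'e}, 23:2855--2876, 2022.

\bibitem[LPS26]{LPS}
J.~Lampart, P.~Pickl, and S.~Spruck.
Effective dynamics for the Bose polaron in the large-volume mean-field limit.
arXiv:2604.11976, 2026.

\bibitem[Pic11]{Pickl}
P.~Pickl.
A simple derivation of mean field limits for quantum systems.
\emph{Lett. Math. Phys.}, 97:151--164, 2011.

\bibitem[RS09]{RS}
I.~Rodnianski and B.~Schlein.
Quantum fluctuations and rate of convergence towards mean field dynamics.
\emph{Commun. Math. Phys.}, 291:31--61, 2009.

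\end{thebibliography}

\end{document}
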